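# Which is where? Orbital identification of the two compact objects in gravitational-wave binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The members of a gravitational-wave binary are usually told apart by mass, by spin, or by clustering posterior samples of these quantities. All such rules share an accuracy ceiling. For similar objects it stays below 100% at any signal-to-noise ratio $\rho$, and it can be as low as 50%. We show that the orbital phase removes this ceiling. Sorting $N$ samples by phase takes $O(N)$ operations, against $O(N^3)$ for constrained spectral clustering. Under a standard regularity condition, the mislabeled fraction falls as $e^{-c\rho^2}$ uniformly in masses and spins, and the labeled posterior becomes Gaussian with correct coverage. We prove this condition for a post-Newtonian aligned-spin model, including identical objects, unless the orbit is exactly face-on. We also give an $O(N\log N)$ algorithm that, for any event, finds which of the $2^N$ labelings pushes the label discontinuity to the lowest likelihood. In a solvable model, the identifiability of equal-mass black holes is set by the signal-to-noise ratio of the $(4,4)$ harmonic.

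---

***The labeling ceiling*** — A gravitational-wave (GW) signal does not change if we exchange the names of the objects that emitted it. Yet many astrophysical questions concern one object at a time. To answer them, one must decide which object is "1" in each of $N$ posterior samples.

Catalogs sort by mass, and Biscoveanu *et al.* [1] proposed sorting by spin. Gerosa *et al.* [2] asked which of the $2^N$ labelings identifies the objects best, and approached the question with constrained spectral clustering at a cost $O(N^3)$. They obtained spin posteriors up to 50% narrower and recovered 92% of the true labels in a controlled test. They gave no accuracy guarantee, and concluded that the data do not directly contain what is needed to separate the objects. Related tools include relabeling by loss minimization [3], Fréchet means [4], for which optimality certificates are now available [5], and catalog construction for LISA [6]. The consequences of mass ordering for populations are studied in Ref. [7].

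Let $x_1,x_2\in\mathbb R^M$ collect the features of the two objects, such as mass, spin magnitude, and tilt. A *feature rule* is any labeling that sees only the unordered pairs $\{x_1,x_2\}$. This covers Refs. [1,2], and the methods of Refs. [3–6] when run on the same input. As in the test of Ref. [2], let $\zeta$ be the fraction of samples given their true ordering, up to an overall renaming. The usual Bayes-error argument limits all feature rules at once.

**Result 1.** *Let $p(x_1,x_2)$ be the posterior density in the true ordering. For $N$ independent samples, every feature rule obeys*

$$
\mathbb E\,\zeta\le\zeta_*+\frac1{2\sqrt N},\qquad \zeta_*=\frac12\int\max[p(x_1,x_2),p(x_2,x_1)]\,dx_1dx_2 . \tag{1}
$$

In the test of Ref. [2], $x_1-x_2$ has a mean of length 2 and variance 2 in each direction. Hence $\zeta_*=\Phi(\sqrt2)\simeq92\%$, where $\Phi$ is the normal distribution function. Their algorithm is already at the ceiling there, and better clustering cannot help.

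In this Letter, we pass the ceiling by using the positions of the objects. Two black holes (BHs) can share a mass and a spin, but they are always on opposite sides of their orbit. Proofs are in the Supplemental Material.

***An orbital solution*** — At a reference frequency, let $\hat n$ point from object 2 to object 1, $\hat L$ along the orbital angular momentum, and $\hat k$ toward the observer. Define

$$
w=\hat k\cdot(\hat n-i\,\hat L\times\hat n)=\sin\iota\;e^{i\varphi},
$$

where $\iota$ is the inclination and $\varphi$ is the orbital phase. Object 1 is the nearer one when $\mathrm{Re}\,w>0$. Exchanging names is a map $\sigma$ on the space $\Theta$ of all source parameters $\theta$, with

$$
\sigma:(x_1,x_2,w)\mapsto(x_2,x_1,-w). \tag{2}
$$

It leaves the signal $h(\theta)$ and the prior unchanged. The symmetry is well known [8], and approximate phase symmetries are used to speed up sampling [9]. To our knowledge, the phase has not been used to label the objects.

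Each sample has two orderings, $\theta$ and $\sigma\theta$. For a source $\theta_0$, we call an ordering *true* if it puts object 1 on the same side of the orbit as the source does, that is, $\mathrm{Re}(w\bar w_0)>0$. For the loud signals of Result 2, this choice is forced. The likelihood then has two isolated peaks, at $\theta_0$ and $\sigma\theta_0$, and the true ordering is the one on the peak of the source. Matching samples to the source by any fixed distance on $\Theta$ gives the same answer for all but an exponentially small fraction.

Since $w^2$ does not depend on the ordering, we can compute

$$
W=\frac1N\sum_{i=1}^N w_i^2,\qquad\text{and keep the ordering with}\quad \mathrm{Re}\big(w_i/\sqrt W\big)>0 . \tag{3}
$$

We call this *phase sorting*. It takes $O(N)$ operations, has no tunable parameter, and needs only quantities that parameter-estimation codes already store.

Write the data as $h(\theta_0)+n/\rho$, with $n$ Gaussian noise, so that the signal-to-noise ratio (SNR) is proportional to $\rho$. We take $\Theta$ compact, $h$ smooth, and the prior smooth and positive. An interior source is *regular* if $\sin\iota\ne0$, its Fisher matrix $\Gamma$ is nonsingular, and only $\theta_0$ and $\sigma\theta_0$ produce its signal. We call a source with $x_1=x_2$ a *twin*.

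**Result 2.** *Let $\mathcal K$ be a compact set of regular sources, which may contain twins.*

*(a) There are $c,C>0$ such that phase sorting obeys, for all $\theta_0\in\mathcal K$ and all $N$,*

$$
\mathbb E(1-\zeta)\le C e^{-c\rho^2}. \tag{4}
$$

*(b) The posterior in the true ordering, which phase sorting recovers by (a), is within $O(1/\rho)$ in total variation of a Gaussian with covariance $\Gamma^{-1}/\rho^2$. This holds in probability, uniformly on $\mathcal K$. Credible intervals asymptotically have their nominal coverage for the object they follow.*

*(c) Let $\theta_0$ approach a twin $\theta_{\rm t}\in\mathcal K$ with $\rho(\theta_0-\theta_{\rm t})$ fixed, in zero noise. Then the ceiling $\zeta_*$ tends to a limit below 1. For aligned spins, if even and odd harmonics are treated as orthogonal, the limit is*

$$
\zeta_*=\Phi(\rho_{\rm odd}), \tag{5}
$$

*where $\rho_{\rm odd}$ is the SNR in the odd harmonics.*

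Thus a loud source with $\rho_{\rm odd}=\sqrt2$ has the 92% ceiling of Ref. [2], and an exact twin has a ceiling of 50%. In both cases phase sorting tends to 100%.

Regularity at twins is not automatic, because the leading quadrupole signal depends on the mass difference only at second order. We prove it for aligned-spin inspirals with second post-Newtonian (2PN) phase and 1PN amplitudes, observed in both polarizations from a known sky position. In that model, *every* interior source with $\sin\iota\neq0$ is regular.

There is also a guarantee at finite SNR, for any waveform. Let $W\neq0$ be any estimate of $w^2$ made from the data, and let $\epsilon$ be the posterior probability that $\mathrm{Re}(w^2/W)\le0$. Averaging over the source given the data, sorting with this $W$ gives

$$
\mathbb E(1-\zeta\mid\text{data})\le2\epsilon . \tag{6}
$$

The number $\epsilon$ can be estimated from the samples, so each event carries its own error bound.

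***The best of $2^N$ labelings*** — If the phase is poorly measured, the features may be the better guide. We now combine the two, using a figure of merit that does not refer to true labels.

A labeling is a sign $s(\theta)$ with $s(\sigma\theta)=-s(\theta)$ almost everywhere. Where $s$ jumps, the labeled posterior is cut, and nearly identical sources receive opposite labels. Let $\Delta\chi^2=2\ln(\mathcal L_{\max}/\mathcal L)$, where $\mathcal L$ is the likelihood. The *barrier* $E[s]$ is the largest $E$ such that $s$ is locally constant on $\{\Delta\chi^2<E\}$. It does not depend on the parametrization or the prior. It is a likelihood version of the labeling credibility that Yao and Lindsay introduced for mixture models [10].

For samples, we use the following procedure. It adapts Kruskal's algorithm [11] and the propagation of signs along a spanning tree [12].

1. Place both orderings of every sample on a $\sigma$-symmetric cubic grid of side $r$ in $y=(x_1,x_2,\mathrm{Re}\,w,\mathrm{Im}\,w)$. Link two points if their cells coincide or touch. The *level* of a link is the larger $\Delta\chi^2$ of its ends.
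2. Start with each point as its own group and visit the links by increasing level. Merge the groups joined by each link, and likewise their mirror images. Refuse any link that joins a group to its own mirror image.
3. From each mirror pair of final groups, keep the one with the larger mean of $m_1-m_2$.

A link is *torn* if it joins a kept ordering to a discarded one. The *sample barrier* $\hat E$ of a labeling is the lowest level of a torn link.

**Result 3.** *The following hold for any continuous waveform model, SNR, and noise realization.*

*(a) The largest barrier of any labeling is*

$$
E_*=\inf_{\gamma}\max_{\theta\in\gamma}\Delta\chi^2(\theta), \tag{7}
$$

*where $\gamma$ runs over paths that join a point to its mirror image. Labelings that depend only on $(x_1,x_2)$ have $E[s]\le E_=\equiv\min_{x_1=x_2}\Delta\chi^2$.*

*(b) The procedure maximizes $\hat E$ over all $2^N$ labelings. At fixed $M$ it can be run in $O(N\log N)$ operations, with a prefactor of order $3^{2M+2}$.*

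*(c) If $s$ is any labeling that depends only on $y$ and $E<E[s]$, the procedure gives $\hat E\ge E$ for all small enough $r$. At fixed $r$, $\limsup_{N\to\infty}\hat E\le E_*$ almost surely.*

*In the setting of Result 2, the procedure also obeys Eq. (4) for any fixed $r\le\frac14\min_{\mathcal K}\sin\iota$.*

By this measure, the procedure is at least as good as mass sorting, spin sorting, and spectral clustering on every event.

Equation (7) also shows why Result 2 must exclude face-on orbits. For a face-on twin with aligned spins, $\sigma$ is a rotation by $\pi$ about the line of sight, which we identify with no rotation because it leaves every GW unchanged. Such a source is a fixed point of $\sigma$. It has $E_*=0$ in zero noise, so no method can label it continuously.

***Examples*** — Our first example shows where the information resides. Let $\delta=(m_1-m_2)/(m_1+m_2)$. For a nonspinning binary, the $(2,2)$, $(3,3)$, and $(4,4)$ harmonics share one polarization factor [13,14]. Their contribution to any detector has the form

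$$
h=A\,(H_2+\delta\,w\,H_3+w^2H_4).
$$

The ratio of the last term to the first measures $w^2$, even for equal masses.

To get a solvable model, we treat the harmonics as orthogonal and $AH_3$, $AH_4$ as fixed templates with norms $a_3$, $a_4$. We let the dominant harmonic fix everything except $w$ and $\delta$. Its constraint on $\delta$ is an even function $B(\delta)\ge0$, with $B(\delta_0)=0$ and $B(\delta)\le B(0)$ for $|\delta|\le|\delta_0|$. In zero noise,

$$
\Delta\chi^2=B(\delta)+a_3^2|\delta w-\delta_0w_0|^2+a_4^2|w^2-w_0^2|^2 . \tag{8}
$$

The two subdominant SNRs are $\rho_{33}=a_3|\delta_0w_0|$ and $\rho_{44}=a_4|w_0|^2$. The barriers of the best feature labeling, of phase sorting with $W=w_0^2$, and of the best labeling overall satisfy

$$
E_==B(0)+\rho_{33}^2,\qquad E_{\rm phase}=\rho_{33}^2+\rho_{44}^2,\qquad E_*\le B(0)+\rho_{33}^2+\rho_{44}^2 . \tag{9}
$$

Phase sorting therefore has a higher barrier than every feature labeling exactly when $\rho_{44}^2>B(0)$. For equal masses, all feature labelings have zero barrier, while phase sorting is optimal with $E_*=\rho_{44}^2$. With noise, Eq. (6) gives

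$$
\mathbb E(1-\zeta)\le2\,\langle\Phi(-\rho_{44})\rangle , \tag{10}
$$

where both sides are averaged over sources drawn from the prior.

Our second example shows that spectral clustering can fail even when the objects are very different. Take the test posterior

$$
m_{1,2}=m_0\pm\alpha z,\qquad \cos\vartheta_{1,2}=c_0\pm\alpha' z,\qquad \chi_1=0.8,\quad\chi_2=0.15, \tag{11}
$$

where $z$ is a standard normal variable, $\vartheta$ is the spin tilt, and $\chi$ is the spin magnitude. The anticorrelations mimic a well-measured chirp mass and effective spin. Here $\zeta_*=1$.

We prove that, at large bandwidth and large $N$, the clustering of Ref. [2] sorts by the sign of $z$, however small $\alpha,\alpha'>0$ are. It therefore gives $\zeta\to50\%$, and 90% spin intervals of width 0.65 for spins that are known exactly. For small $\alpha$, $\alpha'$, and a well-measured phase, both of our procedures return the two spins separately.

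***Current data*** — We have not reanalyzed any event. Phase sorting needs a measured $w^2$, which in practice requires a detectable subdominant harmonic. Most catalog events lack one, and we claim no gain from the phase for them. Result 3 still applies. A small $E_*$ signals that every labeling cuts through the region of highest likelihood, so that narrower marginals may reflect the cut.

The regime studied here is, however, within reach. GW250114 has masses of about $33.6M_\odot$ and $32.2M_\odot$, small spins, and a reported $(4,4)$ SNR of about 3.6, with a sizeable uncertainty [15]. It is close to a twin, where feature rules are weakest. Inserting this SNR into the idealized Eq. (9) gives $E_{\rm phase}\gtrsim13$. This is only an illustration, but it makes GW250114 the natural first target.

***Outlook*** — For regular sources, the information that separates the two objects is in the data, and it can be extracted in linear time. For distinct objects, phase sorting attains the Fisher-matrix errors. For near twins, the gain is in accuracy rather than width. Mass sorting, for instance, gives a narrower posterior for $m_1-m_2$, but its equal-tailed intervals never contain the true value of zero.

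Phase sorting also bears on two questions raised in Ref. [2]. Standard priors make $w$ independent of the features, so sorting at any fixed $W$ leaves the prior on $(x_1,x_2)$ unchanged. Information gain can then be measured against the ordinary unsorted prior. Population likelihoods are unaffected by any relabeling, provided the population density is summed over both orderings (cf. Ref. [7]). Orbital labels do not reveal which object formed first.

For precessing and merger-dominated waveforms, Results 1 and 3 and Eq. (6) apply as stated. Regularity, and hence Result 2, remains to be checked for those models.

***Data availability*** — This work is analytic and produced no data or code.

---

## Supplemental Material

***Ceiling*** — We prove Result 1. Condition on the unordered pairs and on any randomness used by the rule. The true orderings are then independent. The probability that sample $i$ is labeled correctly lies in $[1-\pi_i,\pi_i]$, where

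$$
\pi_i=\frac{\max[p(x_1,x_2),p(x_2,x_1)]}{p(x_1,x_2)+p(x_2,x_1)}
$$

is evaluated at that sample, and $\mathbb E\pi_i=\zeta_*$. The fraction $a$ of correct labels has conditional mean within $N^{-1}\sum_i\pi_i-\frac12$ of $\frac12$. Its conditional standard deviation is at most $1/(2\sqrt N)$. Since $\zeta=\frac12+|a-\frac12|$, Eq. (1) follows.

***Phase sorting*** — We prove Result 2 by a uniform version of Laplace's method. Constants $c,C$ may change from line to line but do not depend on $\rho$, $N$, or $\theta_0\in\mathcal K$.

Fix a $\sigma$-invariant Riemannian distance on $\Theta$. Let $D(\theta)$ be the distance from $\theta$ to the nearer of $\theta_0$ and $\sigma\theta_0$. There is $\kappa>0$ such that

$$
\|h(\theta)-h(\theta_0)\|\ge\kappa D(\theta)\qquad(\theta\in\Theta,\ \theta_0\in\mathcal K).
$$

Otherwise, take a convergent sequence of pairs $(\theta,\theta_0)$ along which the ratio of the two sides tends to zero. The limits have the same signal, so they coincide after applying $\sigma$ if needed. The limiting direction of $\theta-\theta_0$ is then a null vector of $\Gamma$, contradicting regularity.

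The field $G(\theta)=(n|h(\theta))$ is Gaussian, smooth, and $\sigma$-invariant. Let $Y$ be its $C^3$ norm on $\Theta$. Fernique's theorem [16] states that the norm of a Gaussian element of a separable Banach space has a Gaussian tail, so $P(Y>t)\le Ce^{-ct^2}$. The log-likelihood ratio is

$$
F(\theta)=\ln\frac{\mathcal L(\theta)}{\mathcal L(\theta_0)}=-\frac{\rho^2}{2}\|h(\theta)-h(\theta_0)\|^2+\rho\,[G(\theta)-G(\theta_0)].
$$

Using $|G(\theta)-G(\theta_0)|\le CYD$, we find

$$
-C(\rho^2D^2+Y^2)\le F\le-\tfrac14\kappa^2\rho^2D^2+CY^2 . \tag{S1}
$$

Integrating the lower bound over $D<1/\rho$ shows that the prior average of $e^F$ is at least $c\rho^{-\dim\Theta}e^{-CY^2}$. For fixed $b>0$, therefore,

$$
P(D\ge b\mid\text{data})\le C\rho^{\dim\Theta}\exp\!\big(-\tfrac14\kappa^2b^2\rho^2+CY^2\big). \tag{S2}
$$

This is exponentially small in $\rho^2$ unless $Y$ exceeds a small multiple of $\rho$, an event that is itself exponentially unlikely. With constants depending on $b$,

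$$
\mathbb E\,P(D\ge b\mid\text{data})\le Ce^{-c\rho^2}. \tag{S3}
$$

*Part (a).* Let $w_{\min}=\min_{\mathcal K}|w|>0$, and let $U$ be the ball of radius $b$ about $\theta_0$. Choose $b$ so that $|w|>|w_0|/2$ and $|\arg(w/w_0)|<\pi/8$ on $U$. A sample with $D<b$ then has its true ordering in $U$.

Let $\varepsilon$ be the fraction of samples with $D\ge b$, and choose the origin of phases so that $w_0>0$. Since $|w|\le1$,

$$
\mathrm{Re}\,W\ge(1-\varepsilon)\frac{w_0^2}{4\sqrt2}-\varepsilon ,
$$

which is positive if $\varepsilon<\varepsilon_0=w_{\min}^2/7$. In that case one square root of $W$ has argument smaller than $\pi/4$ in modulus, and $\mathrm{Re}(w/\sqrt W)>0$ throughout $U$. All samples with $D<b$ are then labeled correctly, so $1-\zeta\le\varepsilon$. In every case, $1-\zeta\le\varepsilon/\varepsilon_0$. Equation (S3) gives Eq. (4).

*Part (b).* In a chart on $U$, set $t=\rho(\theta-\theta_0)$. Taylor expansion gives

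$$
F=\xi\cdot t-\tfrac12t^{\sf T}\Gamma t+R,\qquad |R|\le C(1+Y)\frac{|t|^2+|t|^3}{\rho},
$$

where $\xi_a=(n|\partial_ah)$ is Gaussian with mean zero and covariance $\Gamma$. The prior varies by a factor $1+O(|t|/\rho)$. Both $F$ and $F-R$ are at most $-c|t|^2+CY^2$.

Now use $|e^a-e^{a'}|\le|a-a'|\max(e^a,e^{a'})$. The unnormalized posterior and the unnormalized Gaussian differ in $L^1$ by at most $C(1+Y)e^{CY^2}/\rho$. The integral of the Gaussian is bounded below, and Eq. (S2) controls the region outside $U$. Hence the posterior of $t$ is within $O(1/\rho)$ of $\mathcal N(\Gamma^{-1}\xi,\Gamma^{-1})$, with a constant depending only on $Y$. Its center $\Gamma^{-1}\xi$ is distributed as $\mathcal N(0,\Gamma^{-1})$, which gives the coverage statement.

*Part (c).* By (b), the posterior of the features, measured from the twin and scaled by $\rho$, converges in total variation to a nondegenerate Gaussian. Any two such Gaussians overlap, so the limit of $\zeta_*$ is below 1.

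For aligned spins, each $x_a$ consists of a mass and a spin component. Set $d=x_1-x_2$. By Eq. (2), reversing $d$ at fixed $w$ has the same effect on the signal as $\varphi\to\varphi+\pi$. The odd harmonics are therefore odd in $d$, and the even harmonics are even in $d$. At a twin, $\partial h/\partial d$ contains only odd harmonics and all other derivatives contain only even ones.

Orthogonality then makes $\Gamma$ block diagonal. In the limit, $\rho d$ is independent of the other parameters and distributed as $\mathcal N(\rho d_0,\Gamma_{dd}^{-1})$. For this distribution Eq. (1) gives $\Phi[(\rho^2d_0^{\sf T}\Gamma_{dd}d_0)^{1/2}]$. The argument of $\Phi$ is the limit of $\rho_{\rm odd}$.

*Equation (6).* Given the data, the source and a sample are independent draws from the posterior. With probability at least $1-2\epsilon$, both satisfy $\mathrm{Re}(w^2/W)>0$. After sorting, both then lie in the wedge $|\arg(w/\sqrt W)|<\pi/4$. Hence $\mathrm{Re}(w\bar w_0)>0$, and the sample is labeled correctly.

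***Barriers*** — We prove Result 3.

*Part (a).* If $s$ is locally constant on the open set $\{\Delta\chi^2<E\}$, then $s(\sigma\theta)=-s(\theta)$ holds everywhere on that set. For $E>E_*$ the set contains a path from some $\theta$ to $\sigma\theta$. The sign $s$ is constant along this path, a contradiction.

Conversely, the path components of $\{\Delta\chi^2<E_*\}$ are open, and none is its own mirror image. Assigning opposite signs within each mirror pair gives barrier $E_*$.

Finally, a labeling that depends only on $(x_1,x_2)$ takes both signs in every neighborhood of a point with $x_1=x_2$. This gives $E[s]\le E_=$.

*Part (b).* It suffices to link each point to the point of lowest $\Delta\chi^2$ in its own cell and in each touching cell. Indeed, the two ends of any original link are joined through the lowest point in the cell of one end, by two links of no higher level. This leaves at most $2N\cdot3^{2M+2}$ links. Sorting them and merging groups with a union-find structure gives the stated cost.

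The refusal rule ensures that no group equals its mirror image, so step 3 keeps exactly one ordering of each sample. Let $E_1$ be the level of the first refused link, with $E_1=\infty$ if there is none. Every link of lower level lies within one final group and is not torn. Thus the output has $\hat E\ge E_1$.

The first refused link completes a chain from a point to its mirror image, with all levels at most $E_1$. Any labeling keeps one end of this chain and discards the other, so it tears a link of the chain. Thus every labeling has $\hat E\le E_1$.

*Part (c).* For $E<E[s]$, the set $\{\Delta\chi^2\le E\}$ splits into two compact parts, with $s=+1$ and $s=-1$. Their images under $y$ are disjoint, because $s$ depends only on $y$. They are therefore a positive distance apart. When $2r$ is smaller than this distance in the maximum norm, $s$ tears no link of level at most $E$. By (b), the procedure does at least as well.

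For the upper bound, take $E>E_*$ and a path from $\theta$ to $\sigma\theta$ within $\{\Delta\chi^2<E\}$. Choose finitely many points along it whose successive values of $y$ differ by less than $r/3$. Each has a neighborhood of positive posterior probability in which $\Delta\chi^2<E$ and $y$ varies by less than $r/3$. Almost surely, all these neighborhoods eventually contain samples. Using the two orderings of one sample at the ends, we obtain a chain from a point to its mirror image with all levels below $E$. Hence $\hat E<E$.

*High SNR.* Shrink $U$ so that $y(U)$ has diameter below $r$ in the maximum norm. All points in $U$ are then linked to each other. None is linked to $\sigma U$, because $y(U)$ and $y(\sigma U)$ are at least $\sqrt2\,w_{\min}-2r>2r$ apart.

Set $E_0=\kappa^2b^2\rho^2/4$, and suppose that $Y$ is below a sufficiently small multiple of $\rho$. By Eq. (S1), $D\ge b$ implies $\Delta\chi^2\ge E_0$. Likewise, $D<b'$ implies $\Delta\chi^2<E_0$ for a small fixed $b'$.

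The points with $\Delta\chi^2<E_0$ thus form one group in $U$ and its mirror image before any other link is visited. These two groups are never merged. So $1-\zeta$ is at most the fraction of samples with $D\ge b'$. Equation (S3) and the tail bound on $Y$ give Eq. (4).

***Tests*** — We first derive Eq. (9). Mass sorting jumps at $\delta=0$, where the minimum of Eq. (8) is $B(0)+\rho_{33}^2$, attained at $w=w_0$. Phase sorting jumps on the line $w=itw_0$ with $t$ real. There,

$$
\Delta\chi^2=B(\delta)+\rho_{33}^2+a_3^2|w_0|^2\delta^2t^2+\rho_{44}^2(1+t^2)^2 ,
$$

whose minimum is $\rho_{33}^2+\rho_{44}^2$.

To bound $E_*$, follow straight segments in $(\delta,w)$:

$$
(\delta_0,w_0)\to(\delta_0,0)\to(-\delta_0,0)\to(-\delta_0,-w_0).
$$

On the first and last, $\Delta\chi^2\le\rho_{33}^2+\rho_{44}^2$. On the middle one, $\Delta\chi^2=B(\delta)+\rho_{33}^2+\rho_{44}^2$, which is at most the bound in Eq. (9).

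For Eq. (10), take $W$ to be the matched-filter output of the $(4,4)$ harmonic. It equals $a_4w_0^2$ plus noise of unit variance in each quadrature. Then $\mathrm{Re}(w_0^2/W)\le0$ with probability $\Phi(-\rho_{44})$. The prior average of this probability is the average of $\epsilon$, and Eq. (6) applies.

We next analyze the clustering of Ref. [2] on Eq. (11). That method standardizes the features and uses affinities $\exp(-d_1^2/2\ell^2)$, with $d_1$ the $L_1$ distance and $\ell$ very large. Affinities within a sample are set to zero. We take the limit $\ell\to\infty$, drop self-links as is usual, and split by the sign of the second eigenvector of the degree-normalized affinity matrix.

At $\ell=\infty$ the affinity matrix is $J-I-P$, where $J$ is the matrix of ones and $P$ exchanges partners. Its eigenvalue is $2N-2$ on constants, $0$ on vectors of the form $(v,-v)$, and $-2$ on the remaining space. The second eigenvector is therefore selected within the space $(v,-v)$ by first-order perturbation theory in $\ell^{-2}$. The change in degrees does not contribute, since the unperturbed eigenvalue is zero. Thus $v$ is the top eigenvector of the matrix with zero diagonal and entries

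$$
K_{ij}=d_1^2(x_{1i},x_{2j})+d_1^2(x_{2i},x_{1j})-d_1^2(x_{1i},x_{1j})-d_1^2(x_{2i},x_{2j}).
$$

As $N\to\infty$, standardization turns Eq. (11) into $x_1=(z,z,1)=-x_2$. Then $K_{ij}=8k(z_i,z_j)$, with

$$
k(z,z')=4zz'+2|z+z'|+1 .
$$

Consider $k$ as an operator on square-integrable functions of a standard normal variable. It preserves parity.

- On even functions it acts as $1+2\max(|z|,|z'|)$. Since $\max(z^2,z'^2)\le z^2+z'^2$, its norm there is at most $1+2\sqrt2<4$.
- On odd functions it acts as $4zz'+2\,\mathrm{sgn}(zz')\min(|z|,|z'|)$. The trial function $z$ shows that its top eigenvalue is at least 4. This kernel is strictly positive for $z,z'>0$. By the Perron–Frobenius theorem for compact integral operators, the top eigenvalue is simple and its eigenfunction has the sign of $z$.

The overall top eigenvalue is therefore the odd one, and it is isolated. Approximating $k$ in mean square by finite-rank kernels and applying the law of large numbers shows that $v$ converges in mean square to this eigenfunction evaluated at the $z_i$. All but a vanishing fraction of the labels follow the sign of $z$, so $\zeta\to\frac12$.

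***Gravitational-wave signals*** — We prove regularity for the aligned-spin inspiral in the stationary-phase approximation [17]. Let $M_{\rm t}$ be the total mass, $\eta=(1-\delta^2)/4$, $\mathcal M=\eta^{3/5}M_{\rm t}$, and $\chi_{s,a}=(\chi_{1z}\pm\chi_{2z})/2$. The other parameters are the distance $D_L$, the time $t_c$, the angles $\iota$ and $\varphi$, and the polarization angle $\psi$ modulo $\pi$.

We take $\varphi$ to be the constant in the orbital phase. It differs from the phase at a reference frequency by a smooth $\sigma$-invariant function of the masses and spins, which does not affect regularity. The network is assumed to measure both circular polarizations on a frequency interval below all cutoffs.

With $u=f^{1/3}$, and up to sign conventions, these polarizations are

$$
\tilde h^\pm=u^{-7/2}\sum_{m=1}^4a_m^\pm(u)\,e^{i\Psi_m(u)},\qquad \Psi_m=2\pi t_cu^3+mS(u^3/m).
$$

Writing $v=(2\pi M_{\rm t}\nu)^{1/3}$, the phase function is

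$$
S(\nu)=\frac{3}{256\,\eta v^5}\Big[1+\Big(\frac{3715}{756}+\frac{55\eta}{9}\Big)v^2+(4\beta-16\pi)v^3+\psi_4v^4\Big],
$$

$$
\beta=\Big(\frac{113}{12}-\frac{19\eta}{3}\Big)\chi_s+\frac{113}{12}\delta\chi_a .
$$

We will not need the form of $\psi_4$. Through 1PN order, the amplitudes are polynomials in $u$ of degree at most two:

$$
\begin{aligned}
a_2^\pm&=A^\pm[1+O(u^2)],\qquad A^\pm\propto\mathcal M^{5/6}D_L^{-1}(1\pm\cos\iota)^2e^{2i(\varphi\pm\psi)},\\
a_3^\pm&=k_3A^\pm M_{\rm t}^{1/3}\,\delta\,w\,u,\\
a_4^\pm&=k_4A^\pm M_{\rm t}^{2/3}(1-3\eta)\,w^2u^2,\\
a_1^\pm&=b^\pm\delta\,\bar w\,u+k_1A^\pm M_{\rm t}^{2/3}\frac{(\chi_a+\delta\chi_s)\,\bar w}{1\pm\cos\iota}\,u^2 .
\end{aligned}
$$

Here $k_1,k_3,k_4$ are nonzero numbers, and the $b^\pm$ will not be needed. For $\sin\iota\neq0$, both $A^\pm$ are nonzero. The proof has three steps.

*Step 1: the coefficients of $\Psi_m$ and $a_m^\pm$ determine the source up to $\sigma$.*

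- The $u^3$ and $u^{-5}$ terms of $\Psi_2$ give $t_c$ and $\mathcal M$.
- The $u^{-3}$ term gives $\eta^{-2/5}(3715/756+55\eta/9)$. Its derivative is negative for $0<\eta<1/2$, so it gives $\eta$ and then $M_{\rm t}$. The $u^{-2}$ term gives $\beta$.
- Since $1-3\eta\ge1/4$, the ratio $a_4^+/A^+$ gives $w^2$. The two choices of $w$ are related by $\sigma$. Fix one.
- The amplitude $a_3^+$ gives $\delta$. The ratio $|A^+/A^-|$ gives $\cos\iota$, and then $A^+$ gives $D_L$ and $\psi$.
- The $u^2$ term of $a_1^+$ gives $\chi_a+\delta\chi_s$. The linear map $(\chi_s,\chi_a)\mapsto(\beta,\chi_a+\delta\chi_s)$ has determinant $94\eta/3\ne0$, so both spins follow.

Each operation is locally smooth when $w\ne0$, including at $\delta=\chi_a=0$.

*Step 2: the signal determines the coefficients.* We use the following fact. If Laurent polynomials $P_j$ have nonconstant pairwise differences, the functions $e^{iP_j}$ are linearly independent over the rational functions.

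To see this, divide a shortest linear relation by its first term and differentiate. This gives a shorter relation with coefficients of the form $q'+iP'q$, where $q\neq0$ is rational and $P$ is a nonconstant Laurent polynomial. These coefficients cannot vanish. Indeed, $q'/q$ has only simple poles and vanishes at infinity, while $P'$ either has a multiple pole at zero or does not vanish at infinity. This contradicts minimality.

The $\Psi_m$ have no constant terms. For a given source they are distinct, since their $u^{-5}$ coefficients scale as $m^{8/3}$. If some $\theta$ has the same signal as $\theta_0$, the terms of the two signals must therefore match one by one. Only the $m=2$ amplitude can be nonzero at $u=0$, so the two $m=2$ terms match each other. Their phases fix all the $\Psi_m$, and then all the $a_m^\pm$ agree. By Step 1, $\theta=\theta_0$ or $\theta=\sigma\theta_0$.

*Step 3: the Fisher matrix is nonsingular.* Let a dot denote the derivative along a null vector of $\Gamma$. Then $\dot h=0$, and linear independence gives

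$$
\dot a_m^\pm+i\,a_m^\pm\dot\Psi_m=0\qquad\text{for each }m.
$$

Take $m=2$, for which $a_2^+(0)\neq0$. The most negative power in $\dot\Psi_2$ could not cancel, so $\dot\Psi_2$ has no negative powers. The $u^3$ term then gives $\dot t_c=0$, because $\dot a_2^+$ has degree at most two. Thus $\dot\Psi_2=0$. It follows that all $\dot\Psi_m$ vanish, and hence so do all $\dot a_m^\pm$. By Step 1 the parameters are locally smooth functions of these coefficients, so the null vector is zero.

Every interior source with $\sin\iota\ne0$ is therefore regular, and Result 2 holds for this model with no further assumption on the masses or spins.
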